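\documentclass[12pt,reqno]{amsart}
\usepackage[text={144mm,233mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{cited}{Theorem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{Consecutive primes in tuples, by a factorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of Maynard and Tao, a sufficiently long admissible tuple
$\{gx+b_j\}_{j=1}^k$ infinitely often takes $m$ prime values at once.
Banks, Freiberg and Turnage-Butterbaugh showed that these primes can be
required to be consecutive, at no cost in $k$.
We give a simpler proof of their theorem.
One explicit arithmetic progression, read off from the identity
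$A+t=t(1+A/t)$, removes the need for auxiliary primes and for the Chinese
remainder theorem, and no extremal argument is used.
We also obtain their three applications to prime gaps from a single tuple.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\cH(x)=\{g_jx+h_j\}_{j=1}^k$ be a tuple of linear forms with integer
coefficients, subject to
\begin{equation}\label{eq:1}
 g_j>0\quad(1\le j\le k),
 \qquad
 g_ih_j\ne g_jh_i\quad(1\le i<j\le k).
\end{equation}
It is called \emph{admissible} if for each prime $p$ there is an integer
$n$ such that $p$ divides no member of $\cH(n)$.
According to the Prime $k$-tuple Conjecture, admissibility should suffice
for all members of $\cH(n)$ to be prime for infinitely many $n\in\NN$.
Maynard \cite{May} and Tao proved the following approximation, which we
quote in the version due to Granville \cite[Theorem~6.2]{Gra} and used in
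\cite{BFT}.

\begin{cited}[Maynard--Tao]
To each integer $m\ge2$ there corresponds a number $k_m$ with this
property: whenever $k\ge k_m$ and $\cH(x)$ is an admissible $k$-tuple
satisfying \eqref{eq:1}, at least $m$ members of $\cH(n)$ are prime for
infinitely many $n\in\NN$.
\end{cited}

For monic forms, the case $m=2$ had been settled earlier by Zhang
\cite{Zha}.
The theorem does not say whether other primes lie between the ones that it
supplies.
Banks, Freiberg and Turnage-Butterbaugh \cite[Theorem~1]{BFT} showed that
such primes can be excluded, and the aim of this note is to prove their
result more simply.

\begin{theorem}[Banks--Freiberg--Turnage-Butterbaugh]\label{thm:1}
Fix integers $m\ge2$ and $k\ge k_m$, with $k_m$ any number for which the
Maynard--Tao theorem holds.
Suppose that the integers $b_1,\ldots,b_k$ are distinct, that
$\{x+b_j\}_{j=1}^k$ is admissible, and that $g\in\NN$ satisfies
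$\gcd(g,b_1\cdots b_k)=1$.
Then one can select $h_1<\cdots<h_m$ from among the $b_j$ so that
$gn+h_1,\ldots,gn+h_m$ are consecutive primes for infinitely many
$n\in\NN$.
\end{theorem}

The case $m=2$, $g=1$, $k\ge3.5\times10^6$ is due to Pintz \cite{Pin}, who
worked inside Zhang's sieve.
The proof in \cite{BFT}, which incorporates a simplification by Granville,
applies the Maynard--Tao theorem along an arithmetic progression on which
every unwanted number $gn+t$ is composite.
To find that progression, it assigns to the unwanted shifts $t$ distinct
primes $q_t$, avoiding the divisors of $g$ and of each $b_j-t$, and solves
the system $gn\equiv-t\bmod q_t$ by the Chinese remainder theorem.
It then passes to a largest subtuple that is infinitely often all prime.
Assigning a prime to each shift has remained the usual method; see, for
instance, \cite[\S3.1]{PT} and \cite{Adm}.

We keep the plan of passing to a progression, but we write the progression
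down.
Recall the familiar proof that prime gaps are unbounded: if $L!\mid A$,
then
\[
 A+t=t\,(1+A/t)\qquad(1\le t\le L).
\]
The factor $t$ is of no use here, since it may share a prime with some
$A+b_j$.
We use the \emph{cofactor} $1+A/t$ instead.
If $(L!)^2\mid A$, the cofactor is coprime to all the other numbers among
$A+1,\ldots,A+L$, so it can simply be put into the modulus.
There are then no primes to choose and no congruences to solve, and the
pigeonhole principle takes the place of the largest subtuple.
As in \cite{BFT}, the only result quoted is the Maynard--Tao theorem, which
defines the number $k_m$ in the statement.

Two precedents should be mentioned.
Schinzel and Sierpi\'nski \cite{SS} already obtained consecutive primes by
passing to a progression, conditionally on their Hypothesis~H.
Freiberg \cite{Fre} used an explicit modulus, and no extremal argument, for
special tuples in which the $b_j$ are themselves primes with
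$k<b_1<\cdots<b_k<b_1^2$.
Moreover, the cofactors $1+A/t$ are classical: they give the standard
examples of binomial coefficients $\binom{A+L}{L}=\prod_{t\le L}(1+A/t)$
with no prime factor up to $L$ (see \cite{EES} for that problem).
What we add is the observation that they prove Theorem~\ref{thm:1} for
every admissible tuple.

Let $p_r$ be the $r$-th prime.
Three applications of Theorem~\ref{thm:1} are given in \cite{BFT}, each
with its own tuple: monotone runs of prime gaps, which answer a question of
Erd\H os and Tur\'an \cite{ET}; runs in which each gap divides the next;
and a bounded form of Shiu's theorem \cite{Shi} on consecutive primes in a
residue class.
Another use of factorials gives the three together.

\begin{corollary}\label{cor:1}
For each $m\ge2$ there is a constant $C_m$ with the following property.
Given coprime integers $a$ and $D\ge1$, there are infinitely many $r$ for
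which
\[
 p_{r+1}\equiv\cdots\equiv p_{r+m+1}\equiv a\bmod D,
 \qquad
 p_{r+m+1}-p_{r+1}\le DC_m,
\]
and the gaps $\delta_j=p_{r+j+1}-p_{r+j}$ are such that $\delta_{j-1}$ and
$\delta_1+\cdots+\delta_{j-1}$ are proper divisors of $\delta_j$ for
$2\le j\le m$.
When $D=1$ one may also require that
$\delta_1\cdots\delta_{j-1}\mid\delta_j$.
The same statements hold with the order of $\delta_1,\ldots,\delta_m$
reversed.
\end{corollary}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Adding one multiple of $g$ to all the $b_j$ preserves the hypotheses and
merely shifts $n$, so we may suppose that every $b_j$ lies in
$\{1,\ldots,L\}$ for some $L$.
With $\cS=\{1,\ldots,L\}\setminus\{b_1,\ldots,b_k\}$, put
\[
 A=g\,(L!)^2,
 \qquad
 W=g\prod_{t\in\cS}(1+A/t),
 \qquad
 \cA(x)=\{Wx+A+b_j\}_{j=1}^k.
\]

Each $A+b_j$ is coprime to $W$.
Indeed, $\gcd(g,A+b_j)=\gcd(g,b_j)=1$.
For $t\in\cS$, a common divisor of $1+A/t$ and $A+b_j$ divides
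$(A+b_j)-(A+t)=b_j-t$, and hence divides $L!$, whereas
$1+A/t\equiv1\bmod L!$.
It follows that $\cA(x)$ is admissible: a prime $p\mid W$ divides no value
of any of its forms, and if $p\nmid W$, then $Wx+A$ runs through all
classes modulo $p$, one of which avoids every $-b_j$.
Also, \eqref{eq:1} holds because $W>0$ and the $b_j$ are distinct.

By the Maynard--Tao theorem, $\cA(N)$ contains at least $m$ primes for
infinitely many $N\in\NN$.
For such $N$ write $WN+A=gn$, with $n\in\NN$.
If $t\in\cS$, then $gn+t=WN+(A+t)$ has the proper divisor $1+A/t>1$.
So the interval $(gn,gn+L]$ contains at least $m$ primes, and all of its
primes have the form $gn+b_j$.
In particular, the first $m$ primes after $gn$ are $gn+h_1,\ldots,gn+h_m$
for some $h_1<\cdots<h_m$ among the $b_j$.
There are finitely many such choices, so one of them occurs for infinitely
many $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
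Fix a positive integer $k\ge k_{m+1}$, depending only on $m$, and set
\[
 c_1=k,\qquad c_{i+1}=c_i+c_i!\quad(1\le i<k),\qquad C_m=c_k.
\]
The integers $b_i=a+Dc_i$ are distinct and coprime to $D$.
They occupy a single class modulo each prime $p\le k$, and fewer than $p$
classes modulo each prime $p>k$, so $\{x+b_i\}_{i=1}^k$ is admissible.
Theorem~\ref{thm:1}, with $g=D$ and with $m+1$ in place of $m$, gives
indices $\nu_1<\cdots<\nu_{m+1}$ such that the numbers $Dn+b_{\nu_j}$ are
consecutive primes for infinitely many $n$.
These primes are congruent to $a$ modulo $D$ and lie within $DC_m$ of one
another.
Their gaps are $\delta_j=De_j$, where
\[
 e_j=c_{\nu_{j+1}}-c_{\nu_j}=\sum_{\nu_j\le i<\nu_{j+1}}c_i!
 \qquad(1\le j\le m).
\]

Let $2\le j\le m$.
As $e_j$ is a positive multiple of $c_{\nu_j}!$, every positive integer
less than $c_{\nu_j}$ is a proper divisor of $e_j$.
This applies to $e_{j-1}=c_{\nu_j}-c_{\nu_{j-1}}$ and to
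$e_1+\cdots+e_{j-1}=c_{\nu_j}-c_{\nu_1}$, and multiplying by $D$ gives the
two proper divisors of $\delta_j$.
In particular $e_1<\cdots<e_{j-1}<c_{\nu_j}$, so the product
$e_1\cdots e_{j-1}$ divides $c_{\nu_j}!$ and hence $e_j$.
This is the additional assertion for $D=1$.
Taking $b_i=a-Dc_i$ instead, the same argument produces the gaps in the
order $De_m,\ldots,De_1$.
\end{proof}

\end{document}
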